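# Counting Homomorphisms from Bounded-Degree Graphs, modulo 2, and the Converse of the Holant Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faben and Jerrum [ToC'15] showed that, when homomorphisms to a graph $H$ are counted modulo 2, all systematic cancellation is caused by involutions of $H$. This fails once the degree of the input is bounded. We determine all sources of cancellation for bounded-degree inputs, and more generally for every Holant problem with finitely many signatures, on any finite domain, over a field of characteristic 2.

There are exactly three sources: involutions, square-zero derivations and degenerations. Removing them turns any list of signatures into a unique reduced form, and two lists agree on all instances if and only if their reduced forms are isomorphic. This is a converse of Valiant's Holant theorem in characteristic 2.

As consequences, we characterise the vanishing signature sets of Guo, Lu and Valiant [SICOMP'13], and we show that homomorphism indistinguishability modulo 2 over graphs of any fixed maximum degree is decidable in polynomial space. The proof rests on a gadget theorem that holds in every positive characteristic.

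## 1 Introduction

Write $\hom(G,H)$ for the number of homomorphisms from a graph $G$ to a graph $H$. A count can be even for a reason that has nothing to do with the input $G$, so a classification of parity problems has to begin by finding all such reasons. This paper finds them for inputs of bounded degree.

The natural setting is that of Holant problems. An instance is a network whose nodes carry tensors, called *signatures*, and the task is to contract the network. Homomorphisms from graphs of maximum degree $\Delta$ are a special case, as are matchings, edge colourings and constraint satisfaction problems with a bounded number of occurrences of each variable.

### 1.1 Counting modulo 2 and Past Work

If $H$ has an automorphism of order 2, then deleting the vertices that it moves does not change the parity of $\hom(G,H)$. Repeating this as long as possible gives the *involution-free reduction* $H^*$.

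**Theorem 1** (Faben and Jerrum [12, Section 3]). *The graph $H^*$ is unique up to isomorphism. We have $\hom(G,H)\equiv\hom(G,H')\pmod 2$ for all graphs $G$ if and only if $H^*\cong H'^*$.*

Faben and Jerrum conjectured that $H^*$ also determines whether the parity problem is in polynomial time or $\oplus\mathrm P$-complete. They proved this for trees. Göbel, Goldberg and Richerby treated cactus graphs [14] and square-free graphs [15], and Focke, Goldberg, Roth and Živný treated $K_4$-minor-free graphs [13]. Bulatov and Kazeminia [2] settled the conjecture, modulo every prime. These works start from the reduction to $H^*$ and from the fact that vertices can be pinned in a reduced target.

The proofs of these two basic facts identify vertices of the input, so they do not respect a degree bound. Indeed Theorem 1 is false for every fixed bound (Example 6). The following is known about the corresponding question for Holant problems.

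- Valiant's Holant theorem [24] says that a change of basis preserves all Holant values. Xia [26] conjectured the converse. Cai, Guo and Williams [3] refuted it using *vanishing* signatures, which give the value zero on every instance.
- In characteristic 0, Cai and Young [4] showed that two lists of signatures agree on all instances if and only if their orbit closures meet. This also characterises homomorphism indistinguishability over graphs of bounded degree. Schrijver [23] and Derksen and Makam [9] described the span of the gadgets in characteristic 0.
- Modulo 2, Guo, Lu and Valiant [16] proved a dichotomy for symmetric Boolean signatures. One of their tractable classes consists of the vanishing sets, which are defined by the property that every count is even, and not by a test on the signatures.

The criterion from characteristic 0 is false in characteristic 2, even for a single $2\times2$ matrix. As far as we know, neither a criterion nor a decision procedure was available modulo 2.

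### 1.2 Contributions and Techniques

Let $k$ be an algebraically closed field of characteristic 2. For a finite-dimensional space $V$, let $V^{a,b}=V^{\otimes a}\otimes (V^*)^{\otimes b}$. A *model* is a space $V$ with a finite list $T=(T_1,\dots,T_s)$ of tensors $T_j\in V^{a_j,b_j}$. The list of pairs $(a_j,b_j)$ is its *type*. A model assigns a value $Z_T(\Omega)$ to each network $\Omega$ of its type (see Section 4). Two models are *equivalent* if they assign the same values, and *isomorphic* if a linear bijection carries one to the other.

**Definition 2** (steps, reduced model). Let $\partial\ne0$ be an endomorphism of $V$ with $\partial^2=0$. Choose complements $V_0$ and $C$ with
$$\ker\partial=V_0\oplus\operatorname{im}\partial,\qquad V=\ker\partial\oplus C.$$
Let $T^\partial$ be the model on $V_0$ obtained by taking the component of each $T_j$ in $V_0^{a_j,b_j}$ with respect to $V=V_0\oplus(\operatorname{im}\partial\oplus C)$.

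1. If the involution $1+\partial$ fixes every $T_j$, then passing to $T^\partial$ is an *involution step*.
2. If $\partial$, acting by the Leibniz rule, annihilates every $T_j$, then passing to $T^\partial$ is a *derivation step*.
3. Suppose that $V$ has a $\mathbb Z$-grading in which no $T_j$ has a non-zero component of negative degree. Let $T^0$ be the list of components of degree zero. If $T^0\not\cong T$, then passing to $T^0$ is a *degeneration step*.

A model is *reduced* if no step applies to it.

Our main result says that these steps account for every equivalence.

**Theorem 3.** *Every sequence of steps is finite. All reduced models that can be reached from a model $T$ are isomorphic to a single model $T^*$. Two models $T$ and $T'$ of the same type are equivalent if and only if $T^*\cong T'^*$.*

In particular, $T$ is vanishing if and only if all tensors of $T^*$ are zero (Corollary 21).

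For a graph $H$, possibly with loops, and $\Delta\geq1$, let $T_\Delta(H)$ be the following model on $k^{V(H)}$. It consists of the adjacency matrix of $H$, as a tensor in $V^{0,2}$, and the equality tensors $\sum_{v\in V(H)}v^{\otimes j}$ for $1\le j\le\Delta$. Our second result is the bounded-degree counterpart of Theorem 1.

**Theorem 4.** *Fix $\Delta\ge1$. Graphs $H$ and $H'$ satisfy $\hom(G,H)\equiv\hom(G,H')\pmod2$ for all simple graphs $G$ of maximum degree at most $\Delta$ if and only if $T_\Delta(H)^*\cong T_\Delta(H')^*$. Given $H$ and $H'$, this can be decided in polynomial space.*

Our third result says that a reduced model can express everything that its symmetries allow. It yields a pinning reduction that respects the degree bound (Corollary 24).

**Theorem 5.** *If $T$ is reduced, then the linear combinations of signatures of gadgets are exactly the tensors that are invariant under the stabiliser group scheme of $T$.*

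We do not prove a complexity dichotomy for a fixed degree bound. Our results give the normal form and the pinning tool from which such a classification would start. For odd characteristic we prove the gadget theorem and the uniqueness statement (Theorem 19 and Lemma 20), but we do not obtain a reduction procedure.

**Technical Overview.** It is easy to see that the steps preserve values. The difficulty is to show that a reduced model has no further cancellation. In characteristic 0, every polynomial invariant of a model is a linear combination of network values. That argument divides by factorials, and its conclusion is false in characteristic 2.

We show that a polynomial invariant can still be realised side by side with a certain fixed tensor $e$, which we call a *catalyst*. The tensor $e$ is the projection onto a Steinberg module. Since it is idempotent, one copy of it serves arbitrarily many uses. This lets us build a tensor that cancels the catalyst itself.

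Splitting extensions with Steinberg modules goes back to Haboush [17], and related splitting arguments appear in [1, 5]. The passage to $\ker\partial/\operatorname{im}\partial$ is a basic case of semisimplification [11]. The structure theorem of Coulembier, Etingof and Ostrik [6] suggests that an equivalent model without cancellation should exist, but it does not relate such a model to $T$ by finitely many checkable operations. We do not use it.

## 2 Warm-up: Cancellation and Catalysts

An automorphism of $H$ of order 2 gives an involution step for $T_\Delta(H)$, and one can take $V_0$ to be spanned by the fixed vertices. So the reduction of Faben and Jerrum is a sequence of steps. The first example shows that it does not go far enough.

**Example 6.** Fix $\Delta$. Let $Q$ be a connected graph with no non-trivial automorphism on $\{1,\dots,m\}$, where $m\ge\max(6,\Delta+3)$ is even. Let $L$ be the set of $x\in\mathbb F_2^m$ with $\sum_{\{i,j\}\in E(Q)}x_ix_j=1$. Let $H$ be the bipartite graph in which $x\in L$ is adjacent to $i$ when $x_i=1$.

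The graph $H$ is connected and $|L|\ge2^{m-2}>m$, so its automorphisms preserve its two sides. They therefore come from automorphisms of $Q$, and $H^*=H$.

A quadratic polynomial sums to zero over any subcube of dimension at least 3. Hence any set of at most $\Delta$ vertices in $\{1,\dots,m\}$ has an even number of common neighbours in $L$. Also $|V(H)|$ is even. It follows that $\hom(G,H)$ is even for every non-empty $G$ of maximum degree at most $\Delta$. Without the degree bound, this parity problem is $\oplus\mathrm P$-complete [2].

The second example shows that derivations cannot be omitted.

**Example 7.** Let $V$ have basis $v_0,v_1$, with dual basis $f_0,f_1$. For $j\le3$, let $O_j\in V^{j,0}$ be the sum of the basis tensors with exactly one factor $v_1$. Let $N=f_0\otimes f_1+f_1\otimes f_0$. This model counts orientations of a graph in which every in-degree is 1.

The map with $\partial v_0=v_1$ and $\partial v_1=0$ annihilates all four tensors. The resulting derivation step leads to the zero space.

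No other kind of step applies. A linear map fixing $O_1$ and $O_2$ fixes $v_1$ and sends $v_0$ to some $v_0+\beta v_1$. It then sends $O_3$ to $O_3+\beta^2v_1^{\otimes3}$, so there is no involution step. In a non-trivial grading without negative components, $N$ and $O_2$ force the degrees to be $w$ and $-w$ with $w>0$, and $O_1$ forces $v_1$ to have degree $w$. But then $O_3$ has a component of degree $-w$.

To see what a catalyst is, consider a model consisting of one $2\times2$ matrix $A$. The network values are products of traces of powers of $A$. In characteristic 2 they do not distinguish the identity matrix from the zero matrix, so $\det A$ is not a combination of them. However, if $c$ is the antisymmetriser on $V\otimes V$, then
$$(A\otimes A)\,c=\det(A)\,c.$$
So the determinant is available in the presence of $c$. Unfortunately $c\circ c=0$, so two copies of $c$ cannot be merged by composing them. We will need catalysts with $e\circ e=e$.

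## 3 Proof Outline and Organisation of the Paper

Section 4 gives the definitions and states the results on algebraic groups that we use. Section 5 shows that steps preserve values and proves the Catalyst Lemma. Section 6 removes the catalyst, which gives Theorem 5. Section 7 proves Theorem 3.

Section 8 treats vanishing signatures and decidability. Section 9 returns to graphs and proves Theorem 4. Section 10 is an index of notation.

## 4 Preliminaries

The field $k$ is algebraically closed of characteristic $p>0$. Whenever we speak of steps or reduced models, $p=2$. We write $\mathrm{GL}$ for $\mathrm{GL}(V)$ and $d$ for $\dim V$. The models of a given type on $V$ form the $\mathrm{GL}$-module $W=\bigoplus_jV^{a_j,b_j}$, and the orbits in $W$ are the isomorphism classes.

**Networks and gadgets.** A *network* has finitely many nodes, each labelled by an index $j$. A node labelled $j$ has $a_j$ ordered outputs and $b_j$ ordered inputs. Wires match all outputs with all inputs. The value $Z_T(\Omega)$ is obtained by placing $T_j$ at each node labelled $j$ and contracting along the wires. We also allow closed wires that meet no node. Each contributes a factor $d$.

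An ordinary Holant problem on the domain $\{1,\dots,d\}$ is obtained by regarding each signature as an element of some $V^{a,0}$ and adding the edge tensor $\sum_if_i\otimes f_i\in V^{0,2}$. Closed wires are only a convenience. Extending all tensors by zero to $V\oplus k$ changes the parity of $d$ and preserves the value of every network without closed wires.

A *gadget* of arity $(a,b)$ is like a network, but has $a$ dangling outputs and $b$ dangling inputs. Bare wires are allowed. A *quantum gadget* $g$ is a formal linear combination of gadgets of the same arity, and $g(T)\in V^{a,b}$ is its signature. If $h$ has arity $(b,a)$, then joining the dangling ends gives a combination $g\cdot h$ of networks with
$$Z_T(g\cdot h)=\langle g(T),h(T)\rangle.\tag{1}$$

A family of subspaces of the spaces $V^{a,b}$ is *gadget-closed* if it contains $1$ and $\mathrm{id}_V$ and is closed under tensor products, permutations of factors and contractions. The signatures of quantum gadgets form the smallest gadget-closed family containing $T_1,\dots,T_s$. We denote it by $\langle T\rangle$.

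**Stabilisers.** The *stabiliser* $S$ of $T$ is the subgroup scheme of $\mathrm{GL}$ that fixes $T$. Its points over $k$ are the automorphisms of $T$. Its Lie algebra consists of the endomorphisms that annihilate $T$ under the Leibniz rule.

The orbit of $T$ is isomorphic to $\mathrm{GL}/S$ [22, Chapter 7]. Hence every $S$-invariant tensor $u$ defines an equivariant morphism $xT\mapsto xu$ on the orbit.

We call $S$ *tame* if its identity component $S^0$ is diagonalisable and the order of $S/S^0$ is prime to $p$.

**Useful tools.** We use the following published results.

**Fact 8** (de Concini and Procesi [7]). *The space $V^{a,b}$ has no non-zero $\mathrm{GL}$-invariant unless $a=b$. The invariants in $V^{a,a}=\operatorname{End}(V^{\otimes a})$ are spanned by the permutations of the factors.*

**Fact 9** (Hilbert–Mumford criterion; Kempf [20, Theorem 1.4]). *For every $T\in W$ there is a grading of $V$ in which $T$ has no component of negative degree and $T^0$ has a closed orbit.*

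**Fact 10** ([8, IV, §3, 3.6 and 3.7]). *(a) Every representation of a tame group scheme is semisimple. (b) A connected affine group scheme of finite type over $k$ with no subgroup isomorphic to $\alpha_p$ is diagonalisable.*

Here $\alpha_p$ is the Frobenius kernel of the additive group. Its Lie algebra is spanned by an element whose $p$th power is zero.

**Fact 11** ([25, Section 3.5]). *Every finite-dimensional representation of a closed subgroup scheme of $\mathrm{GL}$ is a subquotient of a finite direct sum of spaces $V^{a,b}$.*

For a dominant weight $\lambda$, let $H^0(\lambda)$ be the module induced from the Borel subgroup $B$ of lower triangular matrices. For $d\ge1$ and $r\ge1$, set
$$\lambda_r=(p^r-1)(d-1,\dots,1,0),\qquad P_r=H^0(\lambda_r).$$
This is the $r$th *Steinberg module*. Let $n_r$ be the sum of the entries of $\lambda_r$.

**Fact 12.**

*(a) The module $P_r$ is simple, so it is also the Weyl module and the indecomposable tilting module of highest weight $\lambda_r$ [19, II.3.18].*

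*(b) The higher induced modules of a dominant weight vanish [19, II.4.5]. Moreover, $\operatorname{Ext}^1_{\mathrm{GL}}(M,H^0(\mu))=0$ for every Weyl module $M$ and dominant weight $\mu$ [19, II.4.13].*

*(c) Let $\lambda$ be a partition of $n$ with at most $d$ parts, no $p$ of whose non-zero parts are equal. Then the indecomposable tilting module of highest weight $\lambda$ is a direct summand of $V^{\otimes n}$ [10, 21].*

The parts of $\lambda_r$ are distinct, so $P_r$ is a direct summand of $V^{\otimes n_r}$. We fix a $\mathrm{GL}$-invariant idempotent $e_r\in V^{n_r,n_r}$ with image $P_r$. It is non-zero, and by Fact 8 it belongs to $\langle T\rangle$ for every $T$.

## 5 Toolbox

### 5.1 Steps

**Lemma 13.** *Each step replaces a model by an equivalent model.*

*Proof.* Consider an involution step or a derivation step. Call a tensor *invariant* if it is fixed by $1+\partial$ in the first case, or annihilated by $\partial$ in the second. In both cases the invariant tensors form a gadget-closed family, and an endomorphism of $V$ is invariant exactly when it commutes with $\partial$.

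Let $F=\operatorname{im}\partial\oplus C$, and let $\pi$ be the projection onto $V_0$ along $F$. Then $\pi$ is invariant. Take a network and insert $\pi$ on its wires, one wire at a time. The final value is the value under $T^\partial$, so it suffices to show that one insertion changes nothing.

Cutting the wire in question gives an invariant endomorphism $\varphi$. The values before and after the insertion are $\operatorname{tr}\varphi$ and $\operatorname{tr}(\pi\varphi)$. Their difference is the trace of the endomorphism $\psi=(1-\pi)\varphi|_F$ of $F$, which commutes with $\partial$.

The map $\psi$ preserves $\operatorname{im}\partial$, and $\partial$ induces an isomorphism $F/\operatorname{im}\partial\to\operatorname{im}\partial$ that commutes with $\psi$. So $\psi$ has the same trace on these two spaces, and $\operatorname{tr}\psi=0$.

For a degeneration step, expand the tensor at each node into homogeneous components. A term contributes only if its degrees sum to zero. Since no degree is negative, they are then all zero. ∎

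**Lemma 14.** *Every sequence of steps is finite, and a reduced model has a closed orbit.*

*Proof.* Involution steps and derivation steps decrease $\dim V$. In a degeneration step, $T^0$ is the limit of $T$ under the one-parameter subgroup defined by the grading. So it lies in the closure of the orbit of $T$, but not in the orbit. Such a step therefore preserves $\dim V$ and decreases the dimension of the orbit. The second assertion follows from Fact 9. ∎

### 5.2 Catalysts

In this subsection $d\ge1$. The first lemma is the standard splitting property of Steinberg modules.

**Lemma 15.** *Let $L$ be a finite-dimensional $\mathrm{GL}$-module. For all sufficiently large $r$, we have $H^1(\mathrm{GL},L\otimes\operatorname{End}P_r)=0$.*

*Proof.* The group in question is $\operatorname{Ext}^1_{\mathrm{GL}}(P_r,L\otimes P_r)$. By the tensor identity [19, I.3.6], $L\otimes P_r$ is induced from the $B$-module $L\otimes\lambda_r$. This $B$-module has a filtration with one-dimensional quotients $\mu+\lambda_r$, where $\mu$ runs over the weights of $L$.

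For large $r$, all these weights are dominant. By the first part of Fact 12(b), $L\otimes P_r$ then has a filtration with quotients $H^0(\mu+\lambda_r)$. Since $P_r$ is a Weyl module, the second part of Fact 12(b) completes the proof. ∎

**Lemma 16** (Catalyst Lemma). *Let $X\subseteq W$ be closed and $\mathrm{GL}$-stable, and let $\Phi\colon X\to V^{a,b}$ be an equivariant morphism. For all sufficiently large $r$, there is a quantum gadget $g$ such that*
$$g(T)=\Phi(T)\otimes e_r\qquad\text{for all }T\in X.$$

*Proof.* Put $U=V^{a,b}$ and regard $\Phi$ as an invariant element of $k[X]\otimes U$. Let
$$M=\bigoplus_{m=0}^{m_0}(W^*)^{\otimes m}.$$
There is an equivariant linear map $M\to k[X]$ that sends $\xi\in(W^*)^{\otimes m}$ to the function $T\mapsto\langle\xi,T^{\otimes m}\rangle$. Let $N$ be its image and $K$ its kernel. Since $X$ is closed, every regular function on $X$ is a polynomial. So we can choose $m_0$ with $\Phi\in N\otimes U$.

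Consider the exact sequence
$$0\to K\otimes U\otimes\operatorname{End}P_r\to M\otimes U\otimes\operatorname{End}P_r\to N\otimes U\otimes\operatorname{End}P_r\to0.$$
For large $r$, Lemma 15 applies with $L=K\otimes U$. Thus the invariant $\Phi\otimes\mathrm{id}_{P_r}$ on the right lifts to an invariant $\Psi$ in the middle.

Use $e_r$ to embed $\operatorname{End}P_r$ in $V^{n_r,n_r}$, so that $\mathrm{id}_{P_r}$ becomes $e_r$. Then $\Psi$ is an invariant of $M\otimes U\otimes V^{n_r,n_r}$. This module is a direct sum of mixed tensor powers of $V$, indexed by sequences $(j_1,\dots,j_m)$ of node labels.

By Fact 8, each component of $\Psi$ is a linear combination of permutations. Pairing such a permutation with $T_{j_1}\otimes\dots\otimes T_{j_m}$ gives the signature of a gadget with $m$ nodes, and this gadget does not depend on $T$. The corresponding linear combination of gadgets is the required $g$. ∎

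## 6 Gadgets of Reduced Models

### 6.1 Tame Stabilisers

**Lemma 17.** *The stabiliser $S$ of a reduced model is tame.*

*Proof.* A subgroup isomorphic to $\alpha_2$ would give a non-zero element $\partial$ of the Lie algebra of $S$ with $\partial^2=0$, and hence a derivation step. So $S^0$ is diagonalisable by Fact 10(b).

Suppose that $S/S^0$ has even order. Choose $x\in S(k)$ whose image has order 2. That image is unipotent, and homomorphisms preserve Jordan decompositions. So the unipotent part of $x$, which also lies in $S(k)$, is not the identity. Its order is a power of 2, so one of its powers $\sigma$ has order exactly 2. Then $\partial=\sigma-1$ gives an involution step, a contradiction. ∎

The catalyst in Lemma 16 depends on the tensor that we want to realise. The next lemma will allow us to use one catalyst for all invariant tensors.

**Lemma 18.** *Let $S\subseteq\mathrm{GL}$ be tame. There is a finite set $Y$ of $S$-invariant tensors such that every gadget-closed family containing $Y$ contains all $S$-invariant tensors.*

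*Proof.* Let $D=S^0$ and $\Gamma=S/D$. We first find generators for $D$, and then average them over $\Gamma$.

Choose a basis $v_1,\dots,v_d$ of weight vectors for $D$, with dual basis $f_1,\dots,f_d$. A *monomial* is a tensor product of these vectors and covectors. Its *exponent* is the element of $\mathbb Z^d$ whose $i$th entry is the number of factors $v_i$ minus the number of factors $f_i$. The $D$-invariant tensors are spanned by the monomials whose exponents lie in a certain subgroup $\Lambda\subseteq\mathbb Z^d$.

Choose a finite generating set of $\Lambda$ that is closed under negation. Let $Y_0$ contain one monomial for each of these exponents, together with the monomials $v_i\otimes f_i$.

**Claim A.** *Every $D$-invariant monomial can be obtained from a tensor product of members of $Y_0$ by contractions and permutations of factors.*

*Proof.* Some product of members of $Y_0$ has the same exponent as the given monomial. Up to the order of the factors, the two differ only in the number of pairs $v_i,f_i$. Such pairs can be added using $v_i\otimes f_i$ and removed by contraction. ∎

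By Facts 10(a) and 11, the regular representation $k\Gamma$, viewed as an $S$-module, is a direct summand of a finite direct sum $R$ of spaces $V^{a,b}$. Let $(z_\gamma)_{\gamma\in\Gamma}$ be its standard basis. Let $z_\gamma^*\in R^*$ be the dual functionals, taken to be zero on an $S$-stable complement.

Choose a representative $s_\gamma\in S(k)$ of each $\gamma\in\Gamma$. If $y$ is $D$-invariant, then so is $s_\gamma y$, and it does not depend on the representative. For $y\in Y_0$, put
$$\widehat y=\sum_{\gamma\in\Gamma}z_\gamma\otimes z_\gamma^*\otimes s_\gamma y.$$
This tensor is $D$-invariant and is fixed by every $s_\gamma$, so it is $S$-invariant. Let $Y$ consist of the finitely many components of the tensors $\widehat y$ with respect to the direct sum decomposition of $R\otimes R^*$.

Let $\mathcal C$ be a gadget-closed family containing $Y$, and let $y_1,\dots,y_m\in Y_0$ with $m\ge1$. Arrange $\widehat y_1,\dots,\widehat y_m$ in a cycle, and contract the factor $R^*$ of each with the factor $R$ of the next. This is a sum of contractions of members of $Y$. Since $\langle z_\gamma^*,z_\delta\rangle$ is $1$ for $\gamma=\delta$ and $0$ otherwise, we obtain
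$$\sum_{\gamma\in\Gamma}s_\gamma(y_1\otimes\dots\otimes y_m)\in\mathcal C.$$

Contractions and permutations commute with each $s_\gamma$. By Claim A and linearity, $\sum_\gamma s_\gamma u\in\mathcal C$ for every $D$-invariant tensor $u$. If $u$ is $S$-invariant, this sum is $|\Gamma|u$, and $|\Gamma|\ne0$ in $k$. ∎

### 6.2 Removing the Catalyst

**Theorem 19.** *In any positive characteristic, let $T$ be a model with a closed orbit and a tame stabiliser $S$.*

*(a) The family $\langle T\rangle$ consists exactly of the $S$-invariant tensors.*

*(b) If $g$ is a quantum gadget with $g(T)\neq0$, then there is a gadget $h$ with $Z_T(g\cdot h)\ne0$.*

*Proof.* The case $d=0$ is trivial, so let $d\ge1$. By Fact 10(a), the invariants of any $S$-module form a direct summand whose complement has no trivial quotient. Consequently:

$(*)$ for every non-zero $S$-invariant $u\in V^{a,b}$, there is an $S$-invariant $t\in V^{b,a}$ with $\langle u,t\rangle=1$.

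So (b) follows from (a) and (1).

For (a), the $S$-invariant tensors form a gadget-closed family that contains $T$, and hence contains $\langle T\rangle$. For the other inclusion, let $Y$ be the finite set from Lemma 18. Each $y\in Y$ defines an equivariant morphism on the orbit of $T$ that takes the value $y$ at $T$. The orbit is closed, so Lemma 16 applies. As $Y$ is finite, there is a single catalyst $e=e_r$ with $y\otimes e\in\langle T\rangle$ for all $y\in Y$. Let
$$\mathcal C=\{u\mid u\otimes e\in\langle T\rangle\}.$$

**Claim A.** *The family $\mathcal C$ is gadget-closed.*

*Proof.* It contains $1$ and $\mathrm{id}_V$ because $e\in\langle T\rangle$. It is clearly closed under linear combinations, permutations and contractions. If $u,u'\in\mathcal C$, then $u\otimes e\otimes u'\otimes e\in\langle T\rangle$. Composing the two copies of $e$, and using $e\circ e=e$, gives $u\otimes u'\otimes e\in\langle T\rangle$. ∎

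By Lemma 18, $\mathcal C$ contains every $S$-invariant tensor. The catalyst $e$ is itself non-zero and $S$-invariant. By $(*)$, there is an $S$-invariant $t$ with $\langle e,t\rangle=1$.

Now let $u$ be any $S$-invariant tensor. Then $u\otimes t\in\mathcal C$, so $u\otimes t\otimes e\in\langle T\rangle$. Contracting $t$ with $e$ gives $u\in\langle T\rangle$. ∎

Theorem 5 follows from Theorem 19(a) and Lemmas 14 and 17.

## 7 Equivalent Models

### 7.1 Uniqueness

**Lemma 20.** *In any positive characteristic, two equivalent models with closed orbits and tame stabilisers are isomorphic.*

*Proof.* Let the models be $T$ on $V$ and $T'$ on $V'$. By Theorem 19(b), a quantum gadget $g$ has $g(T)=0$ exactly when $Z_T(g\cdot h)=0$ for all gadgets $h$. The same holds for $T'$. Since the models are equivalent,
$$g(T)=0\iff g(T')=0.\tag{2}$$

The signed sum of all permutations of $m$ bare wires has signature zero exactly when $m$ exceeds the dimension. So (2) gives $\dim V=\dim V'$, and we can assume that $V=V'$. If $V=0$, the only possibly non-zero tensors are scalars. Each is the value of a one-node network, so $T=T'$.

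Now let $d\geq1$, and suppose that the orbits $O$ and $O'$ of the two models are different. They are closed and disjoint. So the function $\Phi$ that is $0$ on $O$ and $1$ on $O'$ is an invariant regular function on the closed set $O\cup O'$. Lemma 16 gives a quantum gadget $g$ with $g(T)=0$ and $g(T')=e_r\ne0$. This contradicts (2). ∎

### 7.2 Proof of the Main Theorem

*Proof of Theorem 3.* Every sequence of steps is finite by Lemma 14, so every model can be taken to a reduced one. By Lemma 13, the result is equivalent to the original model. By Lemmas 14, 17 and 20, equivalent reduced models are isomorphic.

Applying this to two reduced models reached from $T$ shows that $T^*$ is unique. Applying it to $T^*$ and $T'^*$ shows that they are isomorphic whenever $T$ and $T'$ are equivalent. The converse holds because steps and isomorphisms preserve all values. ∎

## 8 Vanishing Signatures and Decidability

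A model is *vanishing* if every network with at least one node has value zero.

**Corollary 21.** *In characteristic 2, a model $T$ is vanishing if and only if all tensors of $T^*$ are zero.*

*Proof.* A vanishing model is equivalent to the model on the same space whose tensors are all zero. Steps keep these tensors zero, so Theorem 3 gives one direction. The other follows from Lemma 13. ∎

**Theorem 22.** *Given two models over a finite field of characteristic 2, with arities in unary and all tensor entries listed, their equivalence can be decided in polynomial space. The same holds for deciding whether a model is vanishing.*

*Proof.* The second assertion is a special case of the first. Work over the algebraic closure, and let $d$ bound both dimensions. By Fact 9, at most one degeneration step is needed to reach a closed orbit. Each other step decreases the dimension by at least 2. So the reduced form can be reached in at most $d+1$ steps.

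By Theorem 3 and Lemma 13, the two models are equivalent if and only if two sequences of at most $d+1$ steps take them to isomorphic models. Here it does no harm to allow degenerations with $T^0\cong T$.

Guess the kind of each step. For an involution step or a derivation step, also guess the rank of $\partial$. After a change of basis, $\partial$ is then a known matrix in Jordan form.

For a degeneration step, guess the degrees of the vectors in a homogeneous basis. The step depends only on whether each basis tensor has negative, zero or positive degree. These are polynomially many linear conditions on the degrees, so integers of polynomial bit length suffice.

It remains to decide whether suitable changes of basis exist. Take as unknowns the entries of the basis changes, of their inverses and of the intermediate tensors. All requirements, including the equality of the two final models, form a system of polynomial equations of polynomial size. Solvability of such a system over the algebraic closure of a finite field is decidable in polynomial space [18]. Savitch's theorem removes the guesses. ∎

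## 9 Counting Homomorphisms mod 2 from Graphs of Bounded Degree

In a network for $T_\Delta(H)$, each adjacency node joins two outputs of equality nodes. Regard the equality nodes as vertices, the adjacency nodes as edges, and the closed wires as isolated vertices. The networks then correspond to the multigraphs $G$ of maximum degree at most $\Delta$, where a loop contributes 2 to the degree. The value of the network is $\hom(G,H)\bmod2$.

The following lemma removes loops and parallel edges.

**Lemma 23.** *From a multigraph $G$ of maximum degree at most $\Delta$, one can construct in polynomial time a simple graph $\widetilde G$ of maximum degree at most $\Delta$, with $4^{2\Delta}|V(G)|$ vertices, such that $\hom(\widetilde G,H)\equiv\hom(G,H)\pmod2$ for every $H$. Here $\Delta$ is fixed.*

*Proof.* Greedily colour the edges of $G$ with $2\Delta$ colours so that distinct edges with a common endpoint get different colours. Orient each edge. Let $A=(\mathbb Z/4)^{2\Delta}$, with standard generators $\epsilon_c$ indexed by the colours.

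The vertex set of $\widetilde G$ is $V(G)\times A$. For each edge from $u$ to $v$ of colour $c$, and each $x\in A$, join $(u,x)$ to $(v,x+\epsilon_c)$. Degrees are preserved. The elements $\pm\epsilon_c$ are non-zero and pairwise distinct, so $\widetilde G$ is simple.

The 2-group $A$ acts on $\widetilde G$ by translation, and hence on the homomorphisms from $\widetilde G$ to $H$. The fixed homomorphisms correspond to the homomorphisms from $G$ to $H$. Every other orbit has even size. ∎

*Proof of Theorem 4.* By Lemma 23, the parities for $H$ and $H'$ agree on all simple graphs of maximum degree at most $\Delta$ if and only if they agree on all such multigraphs. That is, $T_\Delta(H)$ and $T_\Delta(H')$ are equivalent. Theorem 3 gives the criterion. For fixed $\Delta$, these models have polynomial size, so Theorem 22 gives the algorithm. ∎

Finally, we show that a bounded number of wires can be pinned to arbitrary values in the reduced form. This is a bounded-degree counterpart of the pinning reduction of Göbel, Goldberg and Richerby [15].

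**Corollary 24.** *Fix $H$, $\Delta$, $a$ and $b$, and let $T^*$ be a reduced form of $T_\Delta(H)$ over $\overline{\mathbb F}_2$. Given a gadget $g$ of arity $(a,b)$, all entries of $g(T^*)$ can be computed in polynomial time using $O(1)$ queries for $\hom(G,H)\bmod2$. Each query is a simple graph of maximum degree at most $\Delta$ and of size linear in the size of $g$.*

*Proof.* Choose gadgets $h_1,\dots,h_m$ of arity $(b,a)$ whose signatures under $T^*$ span those of all gadgets of that arity. By (1) and Theorem 19(b), which applies by Lemmas 14 and 17, the tensor $g(T^*)$ is determined by the $m$ values $Z_{T^*}(g\cdot h_i)$. By Lemma 13, these are the parities of the homomorphism counts from the corresponding multigraphs to $H$. Lemma 23 turns each into a single query, and $g(T^*)$ is then read from a fixed table of size at most $2^m$. ∎

## 10 Index of Symbols and Definitions

| Term | Meaning | Where |
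|---|---|---|
| $e_r$, catalyst | invariant idempotent with image $P_r$ | Section 4 |
| equivalent | equal values on all networks | Section 1.2 |
| gadget-closed | closed under products, permutations and contractions | Section 4 |
| $P_r$ | Steinberg module | Section 4 |
| reduced, step | | Definition 2 |
| $T^*$ | reduced form of $T$ | Theorem 3 |
| $\langle T\rangle$ | signatures of quantum gadgets | Section 4 |
| $T_\Delta(H)$ | model for homomorphisms from graphs of degree at most $\Delta$ | Section 1.2 |
| tame | $S^0$ diagonalisable and $S/S^0$ of order prime to $p$ | Section 4 |
| vanishing | zero on all networks with a node | Section 8 |
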